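# From Convergence to Polynomial Time in Imperfect Information Games: Finding Equilibrium without a Condition Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perolat et al. (2021) showed that regularizing the reward of a monotone imperfect information game makes self-play converge, subject to a trade-off: weak regularization is slow, and strong regularization moves the equilibrium. This paper removes the trade-off. In every monotone game with $n$ state–action pairs, we give uncoupled dynamics whose policy in round $s$ has exploitability $O(n^3)\exp(-cs/n^{3/2})$, with $c$ universal. Earlier last-iterate guarantees either decay polynomially or depend on a condition number that can be exponentially large. Our main theorem attains this rate in zero-sum two-player games by optimistic gradient play with a learned step-size matrix. It tolerates adversarial feedback errors and extends to a class of nonlinear convex–concave games. The key fact is that when two opponents separately normalize their own gradients, the condition number of the game drops to its $2/3$ power, up to a constant.

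## 1 Introduction

This paper asks how fast the policies actually played in self-play can approach a Nash equilibrium of an imperfect information game (IIG). Perolat et al. (2021) proved that Follow the Regularized Leader (FoReL) cycles, and that a reward transformation of strength $\eta$ makes it converge at rate $e^{-\eta t}$ to a perturbed equilibrium. By iterating the transformation they recovered an exact equilibrium, without a rate and assuming that all equilibria are interior.

Later work gives two kinds of guarantee. Bounds that hold uniformly over games require on the order of $1/\varepsilon$ rounds to reach accuracy $\varepsilon$. Bounds of order $\log(1/\varepsilon)$ contain a condition number, which is unbounded already for $3\times3$ games. Linear programming has neither defect. We show that learning dynamics can avoid both as well. Our contributions are:

- In every monotone IIG, with any number of players, exact feedback lets each player extrapolate the limit of regularized play from its own trajectory. All policies played after $O(n^{3/2}\log(n/\varepsilon))$ rounds are then $\varepsilon$-equilibria (Theorem 4.1).
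- In zero-sum two-player games, step-size matrices that the players compute separately remove all ill-conditioning (Lemma 5.1). This is false for three players.
- As our main result, we obtain the same rate in zero-sum two-player IIGs with one optimistic gradient step per round. The result allows inexact feedback and extends to nonlinear payoffs (Theorem 6.1).
- Consequently, each player's dynamic regret is $O(n^{3/2}\log n)$, uniformly over horizons and games (Corollary 6.2).

Equilibria need not be interior or unique, and the players are not told a horizon or a target accuracy.

### 1.1 Related Work

Three lines of work are relevant: (i) regularized self-play, (ii) last-iterate rates, and (iii) the numerical methods that our dynamics build on.

**Regularized self-play.** Reward transformations were developed further by Cen et al. (2021), Sokota et al. (2023), Liu et al. (2023) and Abe et al. (2024). Their linear rates for the regularized game deteriorate as the regularization vanishes. Fiegel et al. (2026) use a decaying log-barrier to obtain polynomial rates under bandit feedback.

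**Last-iterate rates.** The best game-independent rate we know of is $O(1/s)$, which gives dynamic regret logarithmic in the horizon (Cai & Zheng, 2023; Cai et al., 2025). The known linear rates depend on the instance (Wei et al., 2021; Lee et al., 2021; Lazarsfeld et al., 2026). Anagnostides & Sandholm (2024) note that the condition number can be exponential in the description of the game, and bound it for randomly perturbed matrix games. Our bounds hold in the worst case.

These questions concern learning rules. If arbitrary protocols are allowed, the players of a matrix game can read off the matrix and solve it offline (see Daskalakis et al., 2011). They can also use linearity to evaluate strategies that are never played, as Cai et al. (2025) do. The rule of Theorem 6.1 uses neither device, and it applies to nonlinear payoffs.

**Numerical methods.** Following the central path of a self-concordant barrier is classical (Nesterov & Nemirovskii, 1994; Nemirovski, 1999). Its Newton steps need the joint Jacobian, which no player has.

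Section 4 replaces them by polynomial extrapolation (Shanks, 1955). Sundaram & Hadjicostis (2007) observed, for consensus, that each agent can extrapolate on its own. He et al. (2022) extrapolate the joint iterate in unconstrained games.

In Sections 5 and 6, the two-step-size optimistic update follows Hsieh et al. (2022). The matrix update is a block form of Ruiz's (2001) equilibration, related to full-matrix AdaGrad (Duchi et al., 2011), Shampoo (Gupta et al., 2018) and the preconditioner of Li (2018). Good block-diagonal norms for saddle-point systems are known to exist (Zulehner, 2011). We show that two opponents can learn and maintain them separately while every played policy stays near equilibrium.

## 2 Warming up: Normal Form Games

This section describes the ideas informally for a zero-sum matrix game.

**Reward transformation.** Give each player the bonus $\eta\sum_a\log\pi^i(a)$. With $n$ actions in total, the transformed equilibrium has exploitability at most $n\eta$. It moves only slightly when $\eta$ shrinks by a factor $1+c/\sqrt n$. So it suffices to follow each such move in a number of rounds that does not depend on $\eta$.

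**The obstacle.** In coordinates adapted to the barrier, the Jacobian of the transformed game is
$$J=\begin{pmatrix}I&M\\-M^\top&I\end{pmatrix}.$$
Each singular value $\gamma$ of $M$ produces a rotation at speed $\gamma$, and these speeds can range from $0$ to order $1/\eta$. A scalar step size that is safe for the fastest rotation barely moves the slowest.

**Extrapolation.** Linearized play satisfies a linear recurrence of order at most $n$. So does each player's part of it. Hence $2n$ rounds of a player's own trajectory determine its part of the center of rotation.

**Learned step sizes.** Under small independent exploration, the players' gradients have covariances proportional to $I+MM^\top$ and $I+M^\top M$. Let each player use the inverse square root of its own matrix as a step size. Then $J$ splits into blocks
$$\frac1{\sqrt{1+\gamma^2}}\begin{pmatrix}1&\gamma\\-\gamma&1\end{pmatrix},$$
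so it becomes orthogonal. The difficulty is to maintain this as $\eta\to0$, using exploration so slight that the played policies still converge.

## 3 Background in Sequential Imperfect Information Games

Consider a finite $N$-player IIG with perfect recall and total payoffs in $[-1,1]$. Let $n\ge2$ count the pairs $(x,a)$ of an information state and an action, over all players.

**Sequence form.** Represent $\pi^i$ by $z^i(x,a)=\rho^{\pi^i}(x)\pi^i(a|x)$, where $\rho$ denotes reach probability (von Stengel, 1996). These vectors form a polytope $Z_i$, and the value $V^i$ is affine in each $z^j$. Moreover,
$$V^i(u^i,z^{-i})-V^i(z)=\sum_{x,a}u^i(x,a)\,\rho^{\pi^{-i}}(x)\big[Q^i_\pi(x,a)-V^i_\pi(x)\big].$$
Thus the counterfactual values used by FoReL give player $i$ the gradient $F^i(z)=-\nabla_{z^i}V^i(z)$.

**Convex games.** More generally, let each $Z_i\subset\mathbb R^{d_i}$ be compact and convex with nonempty interior, and let $V^i$ be concave in $z^i$. Write $Z=\prod_iZ_i$ and $F=(F^i)_i$, and fix $d\ge\sum_id_i$. The quantity
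$$\operatorname{Gap}(z)=\max_{u\in Z}\langle F(z),z-u\rangle$$
bounds NashConv, the sum of the players' best-response gains. The two are equal in an IIG.

Norms are Euclidean or spectral, and $\|v\|_A^2=v^\top Av$. We normalize so that
$$\operatorname{diam}Z\le1,\qquad \|F\|\le1,\qquad\|\nabla F\|\le1.$$
In an IIG, the first and second partial derivatives of $V^i$ are at most $1$ in absolute value. It therefore suffices to take orthonormal coordinates on the affine hull of each $Z_i$, divide them by $\sqrt n$, and divide payoffs by $n^2$. The original NashConv is then $n^2\operatorname{Gap}$.

**Uncoupled learning.** Player $i$ knows $Z_i$ and the common parameters of the rule. In each round it plays $z^i$ and observes only $F^i(z)$.

### 3.1 Monotone Games

In sequence form, the monotonicity condition of Perolat et al. reads $\langle F(z)-F(u),z-u\rangle\ge0$. It covers zero-sum two-player games and zero-sum polymatrix games.

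In a monotone IIG, $F$ is affine. Indeed, the symmetric part of $\nabla F$ is positive semidefinite with zero diagonal blocks, so it vanishes. Then $\partial_a\partial_bF_c$ is symmetric in $(a,b)$ and antisymmetric in $(b,c)$, which forces it to be zero.

### 3.2 The Barrier Transformation

Each player has a $\nu_i$-self-concordant barrier $\phi_i$. This is a convex $C^3$ function on the interior of $Z_i$ that diverges at the boundary and satisfies
$$|\nabla^3\phi_i[h,h,h]|\le2\|h\|^3_{\nabla^2\phi_i},\qquad\|\nabla\phi_i\|^2_{(\nabla^2\phi_i)^{-1}}\le\nu_i.$$
Put $\Phi=\sum_i\phi_i$ and $H=\nabla^2\Phi$, and fix $\nu\ge\max(1,\sum_i\nu_i)$. For an IIG take $\phi_i=-\sum_{x,a}\log z^i(x,a)$ and $d=\nu=n$.

We use the following standard facts (Nesterov, 2004, §§4.1–4.2). Let $z$ be interior and $\ell=\|u-z\|_{H(z)}$.

- **(B1)** $\|\nabla\Phi(z)\|_{H(z)^{-1}}\le\sqrt\nu$, and $\langle\nabla\Phi(z),u-z\rangle\le\nu$ for all $u\in Z$.
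- **(B2)** If $\ell<1$, then $u$ is interior, $(1-\ell)^2H(z)\preceq H(u)\preceq(1-\ell)^{-2}H(z)$, and
$$\|\nabla\Phi(u)-\nabla\Phi(z)-H(z)(u-z)\|_{H(z)^{-1}}\le\ell^2/(1-\ell).$$
- **(B3)** If $u$ is interior, then $\langle\nabla\Phi(u)-\nabla\Phi(z),u-z\rangle\ge\ell^2/(1+\ell)$.

Since $\operatorname{diam}Z\le1$, (B2) implies $H\succeq I$.

The transformed game pays $V^i-\eta\phi_i$. Define
$$R_\eta=F/\eta+\nabla\Phi,\qquad J_\eta=\nabla R_\eta,\qquad\Gamma_\eta=(H+I/\eta)^{-1}.$$
Lowering $\eta$ to $\eta^+=\eta/(1+\kappa)$ gives
$$R_{\eta^+}=(1+\kappa)R_\eta-\kappa\nabla\Phi.\tag{1}$$

**Lemma 3.1.** *Let $z$ be interior.*

*(a) If $\|R_\eta(z)\|_{H(z)^{-1}}\le1$, then $\operatorname{Gap}(z)\le4\nu\eta$.*

*(b) If $\|R_\eta(z)\|_{\Gamma_\eta(z)}\le1$, then $\operatorname{Gap}(z)\le4\nu\eta+\sqrt\eta$.*

(Proof in Appendix A.)

## 4 Extrapolating the Cycles in Monotone Games

The first rule keeps the double loop of Perolat et al.: play against a fixed reference $\mu$, then move the reference to the equilibrium of the transformed game. The players compute that equilibrium by extrapolation.

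Start with $\mu^i=\arg\min\phi_i$ and $\eta=4$. In each epoch, set $z_0=\mu$ and $\alpha=\eta/(8d(1+\eta))$. For $t=0,\dots,2d-1$, player $i$ plays $z_t^i$ and updates
$$z^i_{t+1}=z^i_t-\alpha\Big[\nabla^2\phi_i(\mu^i)^{-1}\big(F^i(z_t)/\eta+\nabla\phi_i(\mu^i)\big)+z^i_t-\mu^i\Big].\tag{2}$$
It then finds any real weights $c_0,\dots,c_d$ with sum $1$ such that
$$\sum_{j=0}^dc_jz^i_{t+j}\quad\text{is the same for }t=0,\dots,d.$$
This is a linear system in the player's own past strategies. The common value becomes its new reference $\mu^i$, and $\eta$ is divided by $1+1/(8\sqrt\nu)$.

**Theorem 4.1.** *If $F$ is affine and monotone, this rule is well defined, and the profile played in round $s$ satisfies*
$$\operatorname{Gap}\le18\nu\exp\!\big(-s/(18d\sqrt\nu)\big).$$
*In particular, in every monotone IIG and every round $s$,*
$$\operatorname{NashConv}(\pi_s)\le18n^3\exp\!\big(-s/(18n^{3/2})\big).$$

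(Proof in Appendix B.)

*Remark.* The weights can be exponentially large in $d$, and the proof needs exact affine feedback. The next two sections remove both requirements for zero-sum two-player games.

## 5 Learning the Step Size in Zero-Sum Games

In a convex–concave game, $J_\eta$ has the form
$$J=\begin{pmatrix}B_1&M\\-M^\top&B_2\end{pmatrix},\qquad B_1,B_2\succeq0\text{ symmetric}.\tag{3}$$
This form is preserved when each player changes its own coordinates linearly. Write $\operatorname{cond}(J)=\|J\|\|J^{-1}\|$.

**Equilibration.** Let $D$ be the block-diagonal part of $JJ^\top$. Its $i$-th block is the covariance of player $i$'s gradient under isotropic exploration, so player $i$ can measure it.

**Lemma 5.1.** *Let $J$ be invertible and of the form (3), and put $\tilde J=D^{-1/4}JD^{-1/4}$. Then*
$$\|\tilde J\|\le\sqrt2,\qquad\|\tilde J^{-1}\|\le2\operatorname{cond}(J)^{2/3},\qquad\|D^{-1/4}J\|=\|JD^{-1/4}\|\le\sqrt{2\|J\|}.$$

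(Proof in Appendix C.)

Because $2/3<1$, repeated normalization keeps the condition number bounded even if $D$ is known only up to a constant factor.

*Remark.* The restriction to two players is essential. Consider three players with one coordinate each and
$$J=\begin{pmatrix}\varepsilon&1&-1\\-1&\varepsilon&1\\1&-1&\varepsilon\end{pmatrix},\qquad0<\varepsilon\le1.$$
The product $J_{12}(J^{-1})_{21}=(1+\varepsilon)/(\varepsilon(3+\varepsilon^2))$ is invariant under diagonal rescaling. Every such rescaling therefore has condition number at least $1/(4\varepsilon)$.

**Lyapunov method.** In a well-conditioned linear game, optimistic play contracts and barely distorts the exploration signal. Write $\Delta y_t=y_t-y_{t-1}$.

**Lemma 5.2.** *For each $K\ge1$ there are $\theta_0,C>0$ with the following property. Suppose $J+J^\top\succeq0$, $\|J\|\le K$, $\|J^{-1}\|\le K$ and $0<\theta\le\theta_0$. Let*
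$$g_t=J(v_t-\theta g_{t-1})+\xi_t,\qquad v_{t+1}=v_t-\theta^2g_t\qquad(t\ge1).$$

*(a) The quantity $L_t=\|v_t\|+2K\theta^3\|g_{t-1}-Jv_t\|$ satisfies*
$$L_{t+1}\le\lambda L_t+2\theta^2\|\xi_t\|,\qquad\lambda=1-\theta^3/(4K^2).$$

*(b) If $v_1=g_0=0$, and we set $\xi_t=0$ for $t\le0$, then*
$$\Delta g_t=\Delta\xi_t+\sum_{j\ge0}A_j\xi_{t-j}$$
*for matrices $A_j$ with $\sum_j\|A_j\|\le C\theta$.*

(Proof in Appendix D.)

## 6 Convergence to an Exact Equilibrium

**The games.** Let $V^2=-V^1=f$, where $f$ is $C^3$, convex in $z^1$ and concave in $z^2$. Let $B_\eta\succeq H$ be the symmetric part of $J_\eta$. Following Nemirovski (1999), call the game *self-concordant* if, for every $\eta>0$, the function $f_\eta=f/\eta+\phi_1-\phi_2$ satisfies
$$|\nabla^3f_\eta(z)[h,h,h]|\le2\|h\|^3_{B_\eta(z)}.$$

This holds whenever $\nabla^3f=0$. So it covers all zero-sum two-player IIGs, quantum zero-sum games (with the barrier $-\log\det$), and convex–concave quadratic games.

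More generally, suppose $|\nabla^3f[h,h,h]|\le\beta\|h\|_H\langle h,\nabla F\,h\rangle$. By the triangle inequality, the game is self-concordant once the barriers and $\nu$ are multiplied by $(1+\beta/2)^2$. For example, $\beta=3$ works for $f=\sum_jz^2_jq_j(z^1)$, where the $q_j$ are convex quadratics and $z^2$ lies in a simplex with the log-barrier.

**The dynamics.** Player $i$ keeps a base point $b^i$ and a step-size matrix $S^i$. Initially $b^i=\arg\min\phi_i$ and $S^i=(\nabla^2\phi_i(b^i)+I/\eta_1)^{-1}$.

Epoch $k$ has $2m$ rounds. With $y_0^i=0$, for $t=1,\dots,2m$ the player computes
$$\begin{aligned}
z^i_t&=b^i_t-\theta S^iy^i_{t-1}+\sigma(S^i)^{1/2}\omega^i_t&&\text{(played strategy)},\\
y^i_t&=(F^i(z_t)+\zeta^i_t)/\eta_k+\nabla\phi_i(z^i_t)&&\text{(transformed gradient)},\\
b^i_{t+1}&=b^i_t-\theta^2S^iy^i_t.
\end{aligned}\tag{4}$$
Here $\omega_t$ is exploration and $\zeta_t$ is a feedback error. The next epoch starts from $b^i_{2m+1}$, with the matrix updated by
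$$\begin{aligned}
G^i&=\frac1{m\sigma^2}\sum_{t=m+1}^{2m}(S^i)^{1/2}\Delta y^i_t(\Delta y^i_t)^\top(S^i)^{1/2},\\
S^i&\leftarrow(S^i)^{1/2}(G^i)^{-1/2}(S^i)^{1/2}+\big(\nabla^2\phi_i(b^i_{2m+1})+I/\eta_{k+1}\big)^{-1}.
\end{aligned}\tag{5}$$
The first term performs the equilibration of Lemma 5.1. The second is a minimum step size, which allows Lemma 3.1(b) to be applied in every round.

**Exploration.** Call an epoch *exciting* if $\|\omega_t\|^2\le2d$ for all $t$ and
$$\sum_{t=1}^{2m}\omega_t\omega_t^\top\preceq4mI,\qquad\sum_{t=m+1}^{2m}\Delta\omega_t\Delta\omega_t^\top\succeq mI.$$

For a deterministic example, take $m$ divisible by $4d$. For $j\le d_i$, let $\omega^i_t$ be $\sqrt{2d}$ times the $j$-th basis vector when $t\equiv4j+2i-5\pmod{4d}$, and let it be zero at all other times. Both sums then equal $mI$.

Independent random signs also work. By subgaussian covariance estimation (Vershynin, 2018, Theorem 4.6.1), applied separately to even and odd differences, all epochs are exciting with probability at least $1-p$ if epoch $k$ uses an even $m\ge C(d+\log(k/p))$.

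**Theorem 6.1.** *There are universal constants $\theta,\delta,C_0>0$ such that the following holds in every normalized self-concordant zero-sum game. Let both players follow (4)–(5) with*
$$\sigma=\delta^2/d,\qquad\eta_1=1/\delta,\qquad1\le\eta_k/\eta_{k+1}\le1+\delta^2/\sqrt\nu.$$
*Suppose that each epoch $k$ is exciting, has $m\ge C_0d$, and has arbitrary errors with $\|\zeta_t\|\le\delta^4\eta_k/d$. Then all updates are well defined, and every profile played in epoch $k$ is interior and satisfies*
$$\operatorname{Gap}(z_t)\le4\nu\eta_k+\sqrt{\eta_k}.$$
*With the deterministic exploration, $m=\Theta(d)$, and the fastest allowed decrease of $\eta_k$, the gap in round $s$ is at most $C\nu\exp(-cs/(d\sqrt\nu))$, for universal $C,c>0$.*

(Proof in Appendix E.)

**Corollary 6.2.** *With these last choices, in every zero-sum two-player IIG and every round $s$,*
$$\operatorname{NashConv}(\pi_s)\le Cn^3\exp(-cs/n^{3/2}).$$
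*Under this rule, or under that of Theorem 4.1 in any monotone IIG, each player has dynamic regret*
$$\sum_{s=1}^\infty\Big[\max_{\pi^i}V^i(\pi^i,\pi_s^{-i})-V^i(\pi_s)\Big]=O(n^{3/2}\log n).$$

*Proof.* Take $d=\nu=n$ and undo the normalization. Each summand is at most $2$, and also at most $\operatorname{NashConv}(\pi_s)$. Use the first bound for $O(n^{3/2}\log n)$ rounds and the second afterwards. ∎

*Remark (errors of fixed size).* If $\|\zeta_t\|\le\bar\zeta\le\delta^3/d$, the players can stop lowering $\eta$ at $d\bar\zeta/\delta^4$. The gap then stays $O(\nu d\bar\zeta+\sqrt{d\bar\zeta})$ forever. So $O(\log(n/\varepsilon))$ bits per feedback coordinate suffice for accuracy $\varepsilon$ in an IIG.

*Remark (dependence on dimension).* For quadratic games on Euclidean balls, $\nu=2$ and the rate is $\exp(-cs/d)$. In that class, any deterministic first-order method can be held to gap $\Omega(1/d)$ for $\Omega(d)$ rounds (Ouyang & Xu, 2021). The time scale $d$ is therefore optimal there up to a logarithmic factor, even for centralized deterministic methods.

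## 7 Conclusion

Regularized self-play can approach the exact equilibria of a monotone imperfect information game exponentially fast, at a rate determined only by the size of the game. In zero-sum two-player games, a gradient rule that tolerates feedback errors achieves this, because two opponents can remove ill-conditioning without sharing information.

The results have limits. Both rules use expected values as feedback, a common clock and $O(d^2)$ memory per player, so they fall outside the bounded-storage model of Daskalakis et al. (2011). When equilibria are not unique, we prove convergence to the equilibrium set and not to a single point. The universal constants in the proof of Theorem 6.1 are far from practical, and we report no experiments. It remains open whether a comparably simple error-tolerant rule exists for three or more players, or with linear memory.

## A Proof of Lemma 3.1

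Fix $u\in Z$, and put $\ell=\|u-z\|_{H(z)}$ and $w=(u+z)/2$. By (B1), $\langle\nabla\Phi(w),u-z\rangle\le2\nu$. By (B3),
$$\langle\nabla\Phi(w)-\nabla\Phi(z),u-z\rangle\ge\ell^2/(2+\ell)\ge\ell-2.$$
Hence $\langle\nabla\Phi(z),u-z\rangle\le2\nu+2-\ell\le4\nu-\ell$, and so
$$\langle F(z),z-u\rangle\le\eta\big[4\nu-\ell+\langle R_\eta(z),z-u\rangle\big].$$
In case (a) the last inner product is at most $\ell$. In case (b) it is at most $\|z-u\|_{H(z)+I/\eta}\le\ell+\eta^{-1/2}$. ∎

## B Proof of Theorem 4.1

We show by induction that each epoch starts at an interior $\mu$ with $\|R_\eta(\mu)\|_{H(\mu)^{-1}}\le1/4$. This holds initially, because $\nabla\Phi(\mu)=0$, $\eta=4$ and $H\succeq I$.

Write $H=H(\mu)$, $J=J_\eta(\mu)$ and $\tilde R(z)=R_\eta(\mu)+J(z-\mu)$. Since $F$ is affine, (2) reads $z_{t+1}=z_t-\alpha H^{-1}\tilde R(z_t)$, and $R_\eta-\tilde R$ is the remainder bounded in (B2).

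**Played profiles.** We have $\alpha\|H^{-1/2}JH^{-1/2}\|\le\alpha(1+1/\eta)=1/(8d)$. Therefore, for $t\le2d$,
$$\|\tilde R(z_t)\|_{H^{-1}}\le e^{1/4}/4\le1/3,\qquad\|z_t-\mu\|_H\le2d\alpha/3\le1/12.$$
By (B2), $z_t$ is interior and $\|R_\eta(z_t)\|_{H(z_t)^{-1}}\le\frac{12}{11}(\frac13+\frac1{132})<1$. Lemma 3.1(a) gives $\operatorname{Gap}(z_t)\le4\nu\eta$.

**Extrapolation.** Monotonicity gives $\langle h,Jh\rangle\ge\|h\|_H^2$. So $\tilde R$ has a unique zero $z^*$, and $\|z^*-\mu\|_H\le1/4$. Moreover $z_t-z^*=T^t(\mu-z^*)$, where $T=I-\alpha H^{-1}J$ does not have $1$ as an eigenvalue.

Let $\chi_0,\dots,\chi_d$ be the coefficients of the characteristic polynomial of $T$, padded with zeros and scaled to sum to $1$. By Cayley–Hamilton, $\sum_j\chi_jz_{t+j}=z^*$ for $0\le t\le d$. So admissible weights exist. If player $i$ picks any admissible weights $c$, with common value $w^i$, then
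$$w^i=\sum_t\chi_t\sum_jc_jz^i_{t+j}=\sum_jc_j\sum_t\chi_tz^i_{t+j}=z^{*i}.$$
The new reference is thus $z^*$, even if the players pick different weights.

**Next epoch.** By (B2), $z^*$ is interior and $\|R_\eta(z^*)\|_{H(z^*)^{-1}}\le\frac43\cdot\frac1{12}=\frac19$. By (1) and (B1) with $\kappa=1/(8\sqrt\nu)$, the new residual is at most $\frac98\cdot\frac19+\frac18=\frac14$.

Finally, $\log(1+\kappa)\ge1/(9\sqrt\nu)$, so in round $s$ we have $\eta\le\frac92\exp(-s/(18d\sqrt\nu))$. ∎

## C Proof of Lemma 5.1

Let $E=\operatorname{diag}(I,-I)$ and $B=\operatorname{diag}(B_1,B_2)$. Then $JE$ is symmetric, $E$ commutes with $D$, and
$$D=\tfrac12(JJ^\top+EJJ^\top E)=B^2+(J-B)^\top(J-B).\tag{6}$$
The first expression gives $\|J^{-1}\|^{-2}I\preceq D\preceq\|J\|^2I$ and $JJ^\top\preceq2D$. In particular $\|D^{-1/2}J\|\le\sqrt2$.

**Upper bounds.** The symmetric matrix $\tilde JE$ is similar to $D^{-1/2}JE$, so $\|\tilde J\|\le\sqrt2$. Also $\|D^{-1/4}J\|\le\sqrt2\|D^{1/4}\|\le\sqrt{2\|J\|}$. Since $J^\top=EJE$, the matrix $JD^{-1/4}$ has the same norm.

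**The inverse.** Scaling $J$ leaves $\tilde J$ unchanged, so assume $\|J\|=1$ and put $\Lambda=\|J^{-1}\|\ge1$. For $u\ne0$, let
$$a=\|D^{1/4}u\|,\qquad b=\|D^{-1/4}Ju\|.$$
We must show $a\le2\Lambda^{2/3}b$, so we may assume $a\ge b$.

Since $D\preceq I$, we have $\|Ju\|\le b$ and $\|u\|\le\Lambda b$. Since $0\preceq B\preceq I$,
$$\|Bu\|^2\le\langle u,Bu\rangle=\langle u,Ju\rangle\le ab.$$
The second expression in (6) now gives
$$\langle u,Du\rangle=\|Bu\|^2+\|Ju-Bu\|^2\le3ab+2b^2\le5ab.$$
By Cauchy–Schwarz,
$$a^4=\langle u,D^{1/2}u\rangle^2\le\|u\|^2\langle u,Du\rangle\le5\Lambda^2ab^3.$$
Hence $a\le5^{1/3}\Lambda^{2/3}b$. ∎

## D Proof of Lemma 5.2

Here $C$ denotes constants that depend only on $K$, and $\theta\le1/(4K)$.

**(a)** Let $T=I-\theta^2J+\theta^3J^2$. For any $v$, put $w=v-\theta Jv$, so that $Tv=v-\theta^2Jw$. Then $\|Jw\|\le\frac54\|Jv\|$ and
$$\langle v,Jw\rangle=\langle w,Jw\rangle+\theta\langle Jv,Jw\rangle\ge\tfrac34\theta\|Jv\|^2.$$
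Thus $\|Tv\|^2\le\|v\|^2-\theta^3\|Jv\|^2$, which gives $\|T\|\le1-\theta^3/(2K^2)$.

With $q_t=g_{t-1}-Jv_t$, the recursion becomes
$$\begin{aligned}
g_t&=Jv_t-\theta J(Jv_t+q_t)+\xi_t,\\
v_{t+1}&=Tv_t+\theta^3Jq_t-\theta^2\xi_t,\\
q_{t+1}&=-\theta J(Jv_t+q_t)+\xi_t+\theta^2Jg_t.
\end{aligned}$$
So $\|q_{t+1}\|\le C\theta(\|v_t\|+\|q_t\|)+2\|\xi_t\|$, and
$$L_{t+1}\le\Big(1-\frac{\theta^3}{2K^2}+C\theta^4\Big)\|v_t\|+(K\theta^3+C\theta^4)\|q_t\|+2\theta^2\|\xi_t\|.$$
For small $\theta$, this is at most $\lambda L_t+2\theta^2\|\xi_t\|$.

**(b)** Extend all sequences by zero to $t\le0$. The recursion is linear and time-invariant, so each sequence $y$ in it has the form $y_t=\sum_{j\ge0}Y_j\xi_{t-j}$. Write $[y]=\sum_j\|Y_j\|$.

Applying (a) to a single impulse shows that $[g]$ is finite and that $[v]\le2\theta^2/(1-\lambda)=8K^2/\theta$. Then $[g]\le K[v]+\theta K[g]+1$ gives $[g]\le C/\theta$.

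Differencing the recursion yields
$$\Delta g_t-\Delta\xi_t=-J(\theta^2g_{t-1}+\theta\Delta g_{t-1}).$$
Hence $[\Delta g]\le2+C\theta+\theta K[\Delta g]$, so $[\Delta g]\le C$. The same identity then gives $[\Delta g-\Delta\xi]\le C\theta$. ∎

## E Proof of Theorem 6.1

**Constants.** We fix them in the following order.

1. Set $U=169$.
2. Choose $\Lambda\ge U$ with $20(4U\Lambda)^{2/3}\le\Lambda$, and put $K=2\Lambda$.
3. Choose $\theta$ so that Lemma 5.2 holds with $\sum_j\|A_j\|\le1/(8K^2)$. Put $\bar\lambda=(1+\lambda)/2$.
4. Take $\delta$ sufficiently small. Below, $O(\cdot)$ hides constants that depend only on $U,\Lambda,\theta$.
5. Put $\tau=\sigma\sqrt d\le\delta^2$, so that $\tau^2=\delta^2\sigma=\delta^4/d$. Choose $C_0$ so that $\bar\lambda^{m/2}\le\tau^2$ for all $d\ge1$ and $m\ge C_0d$.

**The invariant.** Let $\mu$ be the base point at the start of an epoch and $\eta$ its regularization strength. Put $S=\operatorname{diag}(S^1,S^2)$ and $W=S^{1/2}$. We prove by induction that $\mu$ is interior and

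- **(I1)** $\|WR_\eta(\mu)\|\le\delta$;
- **(I2)** the singular values of $WJ_\eta(\mu)W$ lie in $[1/\Lambda,U]$;
- **(I3)** $S\succeq\Gamma_\eta(\mu)$.

At any interior point, $|\langle x,J_\eta y\rangle|\le\|x\|_H\|y\|_H+\|x\|\|y\|/\eta$. By Cauchy–Schwarz,
$$\|\Gamma_\eta^{1/2}J_\eta\Gamma_\eta^{1/2}\|\le1.\tag{7}$$

In the first epoch, $R_\eta(\mu)=\delta F(\mu)$ and $S=\Gamma_\eta(\mu)=(H(\mu)+\delta I)^{-1}\preceq I$. This gives (I1) and (I3). The symmetric part of $WJ_\eta(\mu)W$ is at least $WH(\mu)W\succeq I/2$, which together with (7) gives (I2).

Now assume the invariant for one epoch.

### E.1 The local game

Let $r(u)=WR_\eta(\mu+Wu)$. By (I2),
$$W^2\preceq WH(\mu)W\preceq WB_\eta(\mu)W\preceq UI.\tag{8}$$
Consider $u$ in the ball $\mathcal B=\{\|u\|\le1/(2\sqrt U)\}$, and put $h=Wu$ and $z=\mu+h$. By (B2) and (I3), $z$ is interior and
$$H(z)\preceq4H(\mu),\qquad\Gamma_\eta(z)\preceq4\Gamma_\eta(\mu)\preceq4S.\tag{9}$$

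We claim that $\nabla r$ is $O(1)$-Lipschitz on $\mathcal B$. A symmetric trilinear form on a Euclidean space attains its norm on the diagonal (Banach, 1938). Self-concordance therefore gives
$$|\nabla^3f_\eta[h_1,h_2,h_3]|\le2\prod_j\|h_j\|_{B_\eta}.$$
With $E=\operatorname{diag}(I,-I)$ we have $J_\eta=E\nabla^2f_\eta$, and $B_\eta$ is block diagonal. So along the segment $\mu+sh$, for any fixed $y$,
$$\Big|\frac d{ds}\|y\|^2_{B_\eta}\Big|=|\nabla^3f_\eta[h,y,Ey]|\le2\ell(s)\|y\|^2_{B_\eta},\qquad\ell(s)=\|h\|_{B_\eta(\mu+sh)}.$$
Taking $y=h$ gives $|\ell'|\le\ell^2$. As $\ell(0)\le1/2$, we get $\ell(s)\le1/(2-s)$. Integrating for general $y$ gives $B_\eta(z)\preceq4B_\eta(\mu)$. Thus $\nabla r$ has Lipschitz constant at most $2(4U)^{3/2}$ on $\mathcal B$, as claimed.

For small $\delta$, the map $u\mapsto u-\nabla r(0)^{-1}r(u)$ is therefore a $\frac12$-contraction on the ball of radius $2\Lambda\delta$. By (I1) and (I2), it maps this ball into itself. So $r$ has a zero $u^*$ there.

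The matrix $J=\nabla r(u^*)$ has the form (3), with $\|J\|\le2U$ and $\|J^{-1}\|\le2\Lambda$. Whenever $u^*+p\in\mathcal B$,
$$r(u^*+p)=Jp+O(\|p\|^2).\tag{10}$$

### E.2 The played profiles

Define
$$v_t=W^{-1}(b_t-\mu)-u^*,\qquad g_t=Wy_t,\qquad p_t=v_t-\theta g_{t-1}+\sigma\omega_t.$$
Then $z_t=\mu+W(u^*+p_t)$. As long as $u^*+p_t\in\mathcal B$, the rule (4) is the recursion of Lemma 5.2 with
$$\xi_t=\sigma J\omega_t+e_t,\qquad\|e_t\|=O(\|p_t\|^2+\tau^2).$$
Here we used (10) and the bound $\|W\zeta_t\|/\eta\le\sqrt U\tau^2$, which follows from (8).

Since $\|p_t\|=O(L_t+\tau)$, Lemma 5.2(a) gives
$$L_{t+1}\le\lambda L_t+C_1L_t^2+C_1\tau,\qquad C_1=O(1).$$
Also $L_1=O(\delta)$. It follows by induction that
$$L_t\le\bar\lambda^{t-1}L_1+C_1\tau/(1-\bar\lambda)\qquad(1\le t\le2m+1).\tag{11}$$
Indeed, the right side is $O(\delta)$. For small $\delta$, this keeps $u^*+p_t$ in $\mathcal B$ and ensures $C_1L_t\le\bar\lambda-\lambda$.

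Hence every $z_t$ is interior and $\|WR_\eta(z_t)\|=O(\delta)$. By (9), $\|R_\eta(z_t)\|_{\Gamma_\eta(z_t)}\le1$. Lemma 3.1(b) gives the claimed gap bound for this epoch.

By (11) and the choice of $C_0$, we also have
$$L_t=O(\tau),\qquad\|e_t\|=O(\tau^2)\qquad\text{for }t\ge m/2.\tag{12}$$

### E.3 The measured covariance

Split the trajectory of the linear recursion as $g=g'+g''$. The part $g'$ starts from zero and has input $\sigma J\omega_t$. The part $g''$ has the actual initial condition and input $e_t$.

By Lemma 5.2(a) and (12), for $t\ge m$,
$$\|g''_t\|=O(\lambda^{m/2}+\tau^2)=O(\delta^2\sigma).$$

Let $Y$ and $\Omega$ be the matrices with columns $\Delta g_t$ and $\Delta\omega_t$, for $m<t\le2m$. By excitation, each shifted matrix $(\omega_{t-j})_{m<t\le2m}$ has norm at most $2\sqrt m$, where $\omega_t=0$ for $t\le0$. Hence $mI\preceq\Omega\Omega^\top\preceq16mI$.

Applying Lemma 5.2(b) to $g'$, we get
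$$\|Y-\sigma J\Omega\|\le\frac1{8K^2}\cdot\sigma K\cdot2\sqrt m+O(\delta^2\sigma\sqrt m)\le\frac{\sigma\sqrt m}{2K}.$$
So $Y=\sigma J(\Omega+\Omega')$ with $\|\Omega'\|\le\sqrt m/2$, and
$$\tfrac14JJ^\top\preceq\frac{YY^\top}{m\sigma^2}\preceq25JJ^\top.$$

Take block-diagonal parts. With $G=\operatorname{diag}(G^1,G^2)$ and $D$ as in Lemma 5.1, this gives $D/4\preceq G\preceq25D$. So (5) is well defined. By operator monotonicity of the square root,
$$\tfrac15D^{-1/2}\preceq G^{-1/2}\preceq2D^{-1/2}.\tag{13}$$

### E.4 The next epoch

Mark the new quantities by $+$, and write $\eta^+=\eta/(1+\kappa)$ with $0\le\kappa\le\delta^2/\sqrt\nu$. By (12), $\mu^+=\mu+W(u^*+v)$ with $\|v\|=O(\delta^2)$, so $\mu^+$ is interior. Condition (I3) is immediate from (5).

Write
$$S^+=W\hat SW,\qquad\hat S=G^{-1/2}+\hat\Gamma,\qquad\hat\Gamma=W^{-1}\Gamma_{\eta^+}(\mu^+)W^{-1}.$$
Since $\Gamma_{\eta^+}\preceq\Gamma_\eta$, (9) gives $\hat\Gamma\preceq4I$. Together with (13), this shows $\|\hat S\|=O(1)$. Differentiating (1) and using (8)–(9) gives
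$$J^+:=WJ_{\eta^+}(\mu^+)W=(1+\kappa)\nabla r(u^*+v)-\kappa WH(\mu^+)W=J+O(\delta^2).$$

We use a simple fact. If $P=XX^\top$ is positive definite, then $X^\top AX$ and $P^{1/2}AP^{1/2}$ have the same nonzero singular values, because $P^{-1/2}X$ has orthonormal rows. It therefore suffices to check (I2) for $\hat S^{1/2}J^+\hat S^{1/2}$.

**Upper bound in (I2).** Factor $\hat S=XX^\top$ with $X=[\,G^{-1/4},\ \hat\Gamma^{1/2}\,]$. By (13), $\|G^{-1/4}D^{1/4}\|\le\sqrt2$. The four blocks of $X^\top J^+X$ are bounded as follows.

- The block $G^{-1/4}J^+G^{-1/4}$ has norm at most $2\sqrt2+O(\delta^2)$, by Lemma 5.1.
- Each off-diagonal block has norm at most $\sqrt2\cdot\sqrt{4U}\cdot2+O(\delta^2)$, by the last inequality of Lemma 5.1.
- The block $\hat\Gamma^{1/2}J^+\hat\Gamma^{1/2}$ has norm at most $1$, by (7).

Their sum is $2\sqrt2+8\sqrt{2U}+1+O(\delta^2)<151+O(\delta^2)\le U$.

**Lower bound in (I2).** By (13), $\hat S\succeq\frac15D^{-1/2}$. Lemma 5.1 and the choice of $\Lambda$ give
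$$\|(\hat S^{1/2}J\hat S^{1/2})^{-1}\|\le5\|D^{1/4}J^{-1}D^{1/4}\|\le10(4U\Lambda)^{2/3}\le\Lambda/2.$$
Replacing $J$ by $J^+$ moves the singular values by $O(\delta^2)$, so the smallest remains at least $1/\Lambda$.

**Condition (I1).** As in (8), the new (I2) implies $S^+\preceq UH(\mu^+)^{-1}$. By (1), (B1) and (10),
$$\|R_{\eta^+}(\mu^+)\|_{S^+}\le(1+\kappa)\|\hat S\|^{1/2}\|r(u^*+v)\|+\kappa\sqrt{U\nu}=O(\delta^2)\le\delta.$$
This completes the induction.

With the fastest schedule, $\eta_k=\delta^{-1}(1+\delta^2/\sqrt\nu)^{1-k}$, and round $s$ lies in epoch $\lceil s/(2m)\rceil$. Taking $m=\Theta(d)$ gives the stated rate. ∎
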